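\documentclass[a4paper,11pt,reqno,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[A short proof of global existence for the FST equations]{A short proof
of global existence\\ for the electrodynamic two-body problem\\ on a straight
line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two like point charges that move on a line and interact through half-advanced,
half-retarded fields obey the Fokker-Schwarzschild-Tetrode (FST) equations, a
system with unbounded state-dependent delays in both time directions. Bauer,
and later Bauer, Deckert, D\"urr and Hinrichs, proved that it has a global
solution for every choice of incoming asymptotes. We give a short proof of the
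theorem in the latter form, including the error bound $O(\ln|t|/|t|)$ and the
approximation by solutions on half-lines. No earlier result on the FST
equations is assumed. The half-line solutions come from Schauder's fixed point
theorem on an explicit convex set, and their asymptotic behavior from a direct
comparison of accelerations.

\medskip
\noindent\textbf{Keywords:} Wheeler-Feynman electrodynamics; equations with
advanced and retarded arguments; Coulomb scattering
\end{abstract}

\maketitle

\section{Introduction}

In the electrodynamics of Schwarzschild, Tetrode and Fokker
\cite{Schwarzschild,Tetrode,Fokker}, on which Wheeler and Feynman built their
absorber theory \cite{WF1,WF2}, a point charge is driven by the mean of the
advanced and the retarded fields of the other charges. Consider two like
charges on a line, with positions $a(t)>b(t)$, and set the speed of light to
one. The Fokker-Schwarzschild-Tetrode (FST) equations then read
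\begin{subequations}\label{FST}
\begin{align}
\frac{\dd}{\dd t}\frac{\dot a(t)}{\sqrt{1-\dot a(t)^2}}
&=\frac{\kappa_a}2\sum_\pm\frac{1\mp\dot b(t_2^\pm)}{1\pm\dot b(t_2^\pm)}\,
\frac1{(a(t)-b(t_2^\pm))^2}\,,\label{FSTa}\\
\frac{\dd}{\dd t}\frac{\dot b(t)}{\sqrt{1-\dot b(t)^2}}
&=-\frac{\kappa_b}2\sum_\pm\frac{1\pm\dot a(t_1^\pm)}{1\mp\dot a(t_1^\pm)}\,
\frac1{(a(t_1^\pm)-b(t))^2}\,,\label{FSTb}
\end{align}
\end{subequations}
where $\kappa_a,\kappa_b>0$ and the advanced and retarded times are determined
by
\begin{equation}\label{cone}
t_1^\pm=t\pm|a(t_1^\pm)-b(t)|\,,\qquad t_2^\pm=t\pm|a(t)-b(t_2^\pm)|\,.
\end{equation}
The force on one charge depends on the past and on the future of the other, and
the delays are unbounded. One therefore cannot construct a solution locally and
then continue it.

Driver \cite{Driver} proved existence and uniqueness for the symmetric motion
of two identical charges that are at rest at time zero and far apart. Bauer
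\cite{Bauer} proved global existence for prescribed asymptotic data in the
remote past. Deckert and Hinrichs \cite{DH} used a Leray-Schauder argument to
solve \eqref{FST} on a half-line, given the position and velocity of one charge
and a strip of the trajectory of the other. The work closest to ours is that of
Bauer, Deckert, D\"urr and Hinrichs \cite{BDDH}. They start such half-line
solutions, which they call \emph{conditional solutions}, on the prescribed
asymptotes at a time $T$, and obtain a global solution as a limit for
$T\to-\infty$. Their proof takes the existence theorem and the a priori bounds
of \cite{DH} as input. Most of it is devoted to the distance between a
conditional solution and the asymptotes, which is estimated by two integrations
by parts and a separate analysis of five remainder terms.

We reprove the main result of \cite{BDDH}, stated as Theorem~\ref{main} below,
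together with the existence of the conditional solutions that it refers to. We
keep the approximation scheme of \cite{BDDH}. The simplification comes from two
observations.

First, if one trajectory is frozen, the equation for the other is an ordinary
differential equation. The energy inequality from the proof of
\cite[Proposition~2.1]{DH}, a proof that draws on \cite{Bauer}, applies to this
equation. Its constants depend on the frozen trajectory only through the
initial distance and a one-sided velocity bound, and the repulsion preserves
that bound. Solving for each charge in the field of the other thus maps an
explicit compact convex set into itself, and no homotopy is needed.

Second, each acceleration is a smooth function of velocities divided by the
square of the \emph{equal-time} distance. In the remote past it therefore
differs from the acceleration of the asymptote by $O(\ln|t|/|t|^3)$, and two
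plain integrations give the error bound for the positions. This replaces the
integrations by parts and all five remainder estimates.

Both devices have precedents. Andersen and von Baeyer \cite{AB} computed
symmetric solutions numerically by iterating on trajectories, and integrating
the deviation from an approximate motion from infinity is standard in classical
scattering theory \cite{Simon,Herbst}. We make no claim about uniqueness; the
computations in \cite{KNU} indicate that it fails at high incoming speeds.

Section~\ref{sec:force} rewrites the force and introduces the asymptotes and
the conditional solutions. Section~\ref{sec:main} contains the theorem and its
proof.

\section{The force law and its asymptotic behavior}\label{sec:force}

A \emph{trajectory} is a function in $C^1(\RR)$ whose derivative has supremum
norm less than one. Convergence in $C^1$ will mean locally uniform convergence
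of functions and first derivatives. The reflection
$(a,b,\kappa_a,\kappa_b)\mapsto(-b,-a,\kappa_b,\kappa_a)$ exchanges
\eqref{FSTa} and \eqref{FSTb}. Every statement about \eqref{FSTa} thus has a
mirror image for \eqref{FSTb}, which we use without separate proof.

Let $b$ be a trajectory and suppose that $R(t):=a(t)-b(t)>0$. The maps
$s\mapsto s\pm b(s)$ are $C^1$ diffeomorphisms of $\RR$, so there are unique
times $t^\pm$ with
\begin{equation}\label{times}
t^\pm\pm b(t^\pm)=t\pm a(t)\,.
\end{equation}
Put
\[
r^\pm:=\pm(t^\pm-t)=a(t)-b(t^\pm)\,,\qquad w^\pm:=\dot b(t^\pm)\,,\qquad
m^\pm:=\int_0^1\dot b\big(t+\theta(t^\pm-t)\big)\,\dd\theta\,.
\]
Since $b(t^\pm)-b(t)=\pm m^\pm r^\pm$, we have, as in \cite[Lemma~2.1]{DH},
\begin{equation}\label{Rr}
R=(1\pm m^\pm)\,r^\pm\,,\qquad\text{and in particular}\qquad r^\pm\ge R/2>0\,.
\end{equation}
Hence $t^\pm$ solves the equation for $t_2^\pm$ in \eqref{cone}. It is the only
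solution, because the right-hand side of that equation is a contraction. By
\eqref{Rr}, equation \eqref{FSTa} is equivalent to
\begin{equation}\label{force}
\ddot a=\frac{G(\dot a,w^-,w^+,m^-,m^+)}{R^2}\,,\qquad
G:=\frac{\kappa_a}2(1-\dot a^2)^{3/2}
\sum_\pm\frac{1\mp w^\pm}{1\pm w^\pm}(1\pm m^\pm)^2\,.
\end{equation}
The function $G$ is smooth and positive when its five arguments have modulus
less than one. We note two consequences, in which $V<1$ and $D>0$ are fixed.

\begin{enumerate}[(A)]
\item If both speeds are bounded by $V$, then $c_V\le R^2\ddot a\le C_V$
wherever \eqref{FSTa} holds, and $c_V\le-R^2\ddot b\le C_V$ wherever
\eqref{FSTb} holds. The positive constants $c_V,C_V$ depend only on
$V,\kappa_a,\kappa_b$.
\item Let $(a_n,b_n)\to(a,b)$ in $C^1$, with all speeds bounded by $V$. If
$a_n-b_n\ge D$ and $(a_n,b_n)$ satisfies \eqref{FSTa} on a compact interval
$I$, then $(a,b)$ satisfies \eqref{FSTa} on $I$, and $\ddot a_n\to\ddot a$
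uniformly on $I$.
\end{enumerate}
To see (B), note that \eqref{times} gives
$(1-V)|t_n^\pm-t^\pm|\le|a_n(t)-a(t)|+|b_n(t^\pm)-b(t^\pm)|$. So $t_n^\pm$, and
with them all quantities on the right-hand side of \eqref{force}, converge
uniformly on $I$.

Now fix incoming velocities $-1<u<v<1$ and numbers
$x_{-\infty},y_{-\infty}\in\RR$. Put $\sigma:=v-u$ and
\[
\eta_1:=\frac{\kappa_a(1-u^2)^{3/2}(1-v^2)}{\sigma^2}\,,\qquad
\eta_2:=\frac{\kappa_b(1-v^2)^{3/2}(1-u^2)}{\sigma^2}\,.
\]
The \emph{asymptotes} are
\begin{equation}\label{xy}
x(t):=x_{-\infty}+ut-\eta_1\ln|t|\,,\qquad
y(t):=y_{-\infty}+vt+\eta_2\ln|t|\qquad(t<-1)\,.
\end{equation}
The reason for this choice is the identity
\begin{equation}\label{match}
\frac{G(u,v,v,v,v)}{(\sigma t)^2}=\frac{\eta_1}{t^2}=\ddot x(t)
\end{equation}
and its mirror image for $\ddot y$: the asymptotes have exactly the
accelerations that \eqref{force} assigns to the uniform motions $ut$ and $vt$.

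Fix $T_0<-1$ for which there is a time $T_0^+$ with $T_0<T_0^+<-1$ and
$T_0^++y(T_0^+)=T_0+x(T_0)$, and such that
\[
x(t)>y(t)\ \text{ and }\ |\dot x(t)|<1\quad\text{for }t\le T_0\,,\qquad
|\dot y(t)|<1\quad\text{for }t\le T_0^+\,.
\]
Every sufficiently negative $T_0$ will do. From now on, constants $C$ and the
constants implicit in $O(\cdot)$ depend only on $\kappa_a,\kappa_b$, the
asymptotes and $T_0$.

For $T\le T_0$, the equation $T^++y(T^+)=T+x(T)$ defines a unique advanced time
$T^+$ with $T<T^+\le T_0^+$. By \eqref{xy}, $T^+/T\to(1+u)/(1+v)$ as
$T\to-\infty$, so that
\begin{equation}\label{Tplus}
|T|\le C|T^+|\qquad\text{for all }T\le T_0\,.
\end{equation}
A \emph{conditional solution with starting time $T$} is a pair of trajectories
$a>b$ such that
\begin{align*}
a&=x\ \text{ for }t\le T\,, &&\text{\eqref{FSTa} holds for }t\ge T\,,\\
b&=y\ \text{ for }t\le T^+\,, &&\text{\eqref{FSTb} holds for }t\ge T^+\,,
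\end{align*}
with one-sided second derivatives at $T$ and $T^+$. These are the half-line
solutions of \cite{BDDH}, continued into the past along the asymptotes as they
are there. A conditional solution is piecewise $C^2$ with $\ddot a>0>\ddot b$.
Hence $R$ is convex, and
\begin{equation}\label{onesided}
\dot a\ge u\,,\qquad\dot b\le v\qquad\text{on }\RR\,.
\end{equation}

\section{The main result and its proof}\label{sec:main}

As in \cite{BDDH}, we measure pairs of trajectories in the norm
\[
\|(a,b)\|:=\max\big\{|a(0)|,|b(0)|,\|\dot a\|_\infty,\|\dot b\|_\infty\big\}\,.
\]

\begin{theorem}[Global existence; {\cite[Theorem~2]{BDDH}}]\label{main}
Let $x_{-\infty},y_{-\infty}\in\RR$ and $-1<u<v<1$, and let $x,y$ and $T_0$ be
as in Section~\ref{sec:force}.
\begin{enumerate}[(i)]
\item The FST equations \eqref{FST} have a solution
$(a,b)\in C^\infty(\RR,\RR^2)$ with
\[
a(t)=x(t)+O\Big(\frac{\ln|t|}{|t|}\Big)\,,\qquad
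b(t)=y(t)+O\Big(\frac{\ln|t|}{|t|}\Big)\qquad\text{as }t\to-\infty\,.
\]
\item A conditional solution exists for every starting time $T\le T_0$. For
every family $(a_T,b_T)_{T\le T_0}$ of conditional solutions, there are a
sequence $T_n\to-\infty$ and a solution $(a,b)$ as in (i) such that
\[
\lim_{n\to\infty}\|(a_{T_n},b_{T_n})-(a,b)\|=0\,.
\]
\end{enumerate}
\end{theorem}

The proof rests on three lemmata. The first says that conditional solutions
follow the asymptotes up to a time that does not depend on $T$.

\begin{lemma}\label{lem:past}
There are $t_0\le T_0$ and $C>0$ such that every conditional solution, whatever
its starting time $T\le T_0$, satisfies
\[
|a(t)-x(t)|+|b(t)-y(t)|\le C\,\frac{\ln|t|}{|t|}\,,\qquad
|\ddot a(t)|+|\ddot b(t)|\le\frac C{t^2}\qquad\text{for }t\le t_0\,,
\]
the second bound being understood for $t\ne T,T^+$.
\end{lemma}

We prove it in Section~\ref{sec:past}, using the other two lemmata, which do
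not depend on it. The next one concerns a single charge in a given field; its
energy inequality is that of \cite[proof of Proposition~2.1]{DH}.

\begin{lemma}\label{lem:one}
Given $0\le V_0<1$ and $\delta>0$, there are $V<1$ and $D>0$, depending only on
$V_0,\delta,v,\kappa_a$, with the following property. Let $b$ be a trajectory
such that $\dot b\le v$ and $\dot b$ is locally Lipschitz. For any $S\in\RR$
and any initial values with $a(S)-b(S)\ge\delta$ and $|\dot a(S)|\le V_0$,
equation \eqref{FSTa} has a unique solution $a>b$ for $t\ge S$, and
\[
|\dot a(t)|\le V\,,\qquad a(t)-b(t)\ge D\qquad\text{for all }t\ge S\,.
\]
\end{lemma}

\begin{proof}
For fixed $b$, the times $t^\pm$ in \eqref{times} are $C^1$ functions of
$(t,a(t))$. So \eqref{FSTa} is an ordinary differential equation for $a$, with
locally Lipschitz right-hand side on the region $a>b(t)$, $|\dot a|<1$. Along
its maximal solution consider
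\[
H:=\frac{1-v\dot a}{\sqrt{1-\dot a^2}}
+\frac{\kappa_a}2\sum_\pm\frac{1\mp v}{r^\pm}\,.
\]
The derivative of the first term is $\dot a-v$ times the left-hand side of
\eqref{FSTa}. Differentiating \eqref{times} gives
$\dot r^\pm=(\dot a-w^\pm)/(1\pm w^\pm)$. Since $w^\pm\le v$, it follows that
\[
\dot H=\frac{\kappa_a}2\sum_\pm
\frac{(\dot a-v)(1\mp w^\pm)-(1\mp v)(\dot a-w^\pm)}{(1\pm w^\pm)(r^\pm)^2}
=\frac{\kappa_a}2\sum_\pm
\frac{(w^\pm-v)(1\mp\dot a)}{(1\pm w^\pm)(r^\pm)^2}\le0\,.
\]
By \eqref{Rr} we have $r^\pm(S)\ge\delta/2$, and so
$H\le H_0:=2(1-V_0^2)^{-1/2}+2\kappa_a/\delta$ for $t\ge S$. Each term of $H$
is positive and hence at most $H_0$. Using \eqref{Rr} and $m^-\le v$, we obtain
\[
\sqrt{1-\dot a^2}\ge\frac{1-|v|}{H_0}\,,\qquad
R\ge(1-v)\,r^-\ge\frac{\kappa_a(1-v^2)}{2H_0}\,.
\]
These are the asserted bounds. On bounded time intervals they confine the
solution to a compact part of the region, so it exists for all $t\ge S$.
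\end{proof}

The bounds just obtained do not involve $\|\dot b\|_\infty$. This is what
allows us to apply the Schauder-Tychonoff theorem \cite[Theorem~5.28]{Rudin}: a
continuous map of a nonempty compact convex subset of a locally convex space
into itself has a fixed point.

\begin{lemma}\label{lem:cond}
A conditional solution exists for every $T\le T_0$. There are $V<1$ and
$D,L>0$, independent of $T$, such that every conditional solution satisfies
\begin{equation}\label{bounds}
|\dot a|,|\dot b|\le V\,,\qquad a-b\ge D\,,\qquad
\operatorname{Lip}(\dot a),\operatorname{Lip}(\dot b)\le L\qquad\text{on }\RR\,.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
V_0:=\max\big\{|u|,|v|,|\dot x(T_0)|,|\dot y(T_0^+)|\big\}<1\,,\qquad
\delta:=\frac{1+u}2\,\inf_{t\le T_0}\big(x(t)-y(t)\big)>0\,.
\]
By monotonicity, $V_0$ bounds $|\dot x|$ up to $T_0$ and $|\dot y|$ up to
$T_0^+$. Choose $V\ge V_0$ and $D\le\delta$ that serve both for
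Lemma~\ref{lem:one} and for its mirror image, in which the given trajectory
satisfies $\dot a\ge u$. Let $L:=\max\{\eta_1,\eta_2,C_V/D^2\}$.

Fix $T\le T_0$. Let $(a,b)$ be any pair of trajectories with locally Lipschitz
velocities such that $a=x$ for $t\le T$, $b=y$ for $t\le T^+$, and
\eqref{onesided} holds. We do not assume $a>b$. Then $x(T)-b(T)\ge\delta$, and
by the definition of $T^+$ and \eqref{Rr},
\[
a(T^+)-y(T^+)\ge x(T)+u(T^+-T)-y(T^+)=(1+u)(T^+-T)\ge\delta\,.
\]
Lemma~\ref{lem:one} and its mirror image therefore define a new pair
$\Phi(a,b)=(\tilde a,\tilde b)$ of trajectories: $\tilde a$ equals $x$ up to
time $T$ and then solves \eqref{FSTa} with $b$ frozen, and $\tilde b$ equals
$y$ up to time $T^+$ and then solves \eqref{FSTb} with $a$ frozen. The new
speeds are at most $V$, and $\tilde a-b\ge D$ on $\RR$, while
$a-\tilde b\ge D$ for $t\ge T^+$. The fixed points of $\Phi$ are precisely the
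conditional solutions. These thus satisfy the first two bounds in
\eqref{bounds}, and the third follows from (A) and \eqref{xy}.

To find a fixed point, let $K$ be the set of all $(a,b)\in C^1(\RR,\RR^2)$ with
$a=x$ for $t\le T$, $b=y$ for $t\le T^+$, and
\[
u\le\dot a\le V\,,\qquad -V\le\dot b\le v\,,\qquad
\operatorname{Lip}(\dot a),\operatorname{Lip}(\dot b)\le L\,.
\]
This set is convex. It is nonempty, since $x$ and $y$ can be continued along
their tangents at $T$ and $T^+$, and it is compact in $C^1$ by the
Arzel\`a-Ascoli theorem. For $(a,b)\in K$, the function $\tilde a$ is convex
and $\tilde b$ is concave, so they satisfy \eqref{onesided}. By (A), their
accelerations are bounded by $L$. Hence $\Phi(K)\subset K$. If
$(a_n,b_n)\to(a,b)$ in $K$, then by (B) every accumulation point of
$\Phi(a_n,b_n)$ solves the two initial value problems that define $\Phi(a,b)$,
and so equals $\Phi(a,b)$. As $K$ is compact, $\Phi$ is continuous on $K$, and
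the Schauder-Tychonoff theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditional solutions exist by Lemma~\ref{lem:cond}. Take any sequence
$(a_n,b_n)$ of them with starting times $T_n\to-\infty$. We show that a
subsequence converges in norm to a solution as in (i), which proves both parts.

\medskip
\emph{1) A limit with the prescribed asymptotes.} By Lemma~\ref{lem:past}, the
values $a_n(t_0),b_n(t_0)$ are bounded. By \eqref{bounds} and the
Arzel\`a-Ascoli theorem, we may pass to a subsequence that converges in $C^1$
to a pair $(a,b)$. The limit inherits \eqref{bounds} and the first estimate of
Lemma~\ref{lem:past}, so it has the asymptotic behavior stated in (i).

\medskip
\emph{2) The limit is a smooth solution.} Both $T_n$ and $T_n^+$ tend to
$-\infty$. By (B), the pair $(a,b)$ solves \eqref{FST} on $\RR$, and
$(\ddot a_n,\ddot b_n)\to(\ddot a,\ddot b)$ pointwise. If $a,b\in C^k$ with
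$k\ge1$, then the advanced and retarded times are $C^k$ by \eqref{times}, the
right-hand sides of \eqref{FST} are $C^{k-1}$, and so $a,b\in C^{k+1}$. Hence
$a,b\in C^\infty$.

\medskip
\emph{3) Convergence in norm.} There is a time $t_*\ge0$ with
$\gamma:=\dot R(t_*)/2>0$. Otherwise (A) would give $\ddot R\ge c_V/R(0)^2$ for
all $t\ge0$, which contradicts $|\dot R|\le2$. For large $n$, the convex
function $R_n=a_n-b_n$ has $\dot R_n(t_*)\ge\gamma$, and therefore
$R_n(t)\ge D+\gamma(t-t_*)$ for $t\ge t_*$. We now use Lemma~\ref{lem:past} for
$t\le t_0$, the bound $L$ between $t_0$ and $t_*$, and (A) for $t\ge t_*$. They
show that $|\ddot a_n|+|\ddot b_n|$ is bounded almost everywhere by a multiple
of $(1+t^2)^{-1}$, uniformly for large $n$. By dominated convergence,
\[
\|\dot a_n-\dot a\|_\infty\le|\dot a_n(0)-\dot a(0)|
+\int_\RR|\ddot a_n-\ddot a|\,\dd t\longrightarrow0\,,
\]
and likewise for $b_n$. Together with the convergence of the positions at time
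zero, this gives $\|(a_n,b_n)-(a,b)\|\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:past}}\label{sec:past}

Let $t_0\le\min\{T_0,-3\}$ be so negative that $x(t)-y(t)\ge\sigma|t|/2+1$ for
$t\le t_0$. We will decrease $t_0$ once more at the end; none of the constants
below depends on it. Given a conditional solution with starting time $T$, put
$E:=|a-x|+|b-y|$, which vanishes for $t\le T$. Let $\tau$ be the largest time
not exceeding $t_0$ such that $E(t)\le1$ for all $t\le\tau$. Then \eqref{xy}
gives
\begin{equation}\label{dist}
R(t)\ge\frac{\sigma|t|}2\,,\qquad R(t)=\sigma|t|+O(\ln|t|)
\qquad\text{for }t\le\tau\,.
\end{equation}

\medskip
\emph{1) Velocities.} Let $T<t\le\tau$. The forces at time $t$ involve
velocities up to the advanced times, which may lie beyond $\tau$. Let $t'$ be
either $t_1^+$ or $t_2^+$, and put $r:=t'-t$. By \eqref{Rr} and \eqref{dist},
$r\ge\sigma|t|/4$. If $t'=t_2^+$, the speed bound of Lemma~\ref{lem:cond} gives,
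for $t\le s\le t'$,
\[
R(s)\ge\big(a(t)-V(s-t)\big)-\big(b(t')+V(t'-s)\big)=(1-V)\,r\,.
\]
By reflection, the same bound holds if $t'=t_1^+$. Consequently,
\[
\int_{-\infty}^{t'}\frac{\dd s}{R(s)^2}
\le\frac4{\sigma^2|t|}+\frac1{(1-V)^2\,r}\le\frac C{|t|}\,.
\]
The velocity $\dot b$ decreases from $v$ to $v-\eta_2/|T^+|$ up to time $T^+$,
and $|\ddot b|\le C_V/R^2$ afterwards. Similarly, $\dot a$ increases from $u$
to $u+\eta_1/|T|$ up to time $T$, and $|\ddot a|\le C_V/R^2$ afterwards. Since
$|t|\le|T|\le C|T^+|$ by \eqref{Tplus}, we conclude that
\begin{equation}\label{vel}
|\dot a(s)-u|+|\dot b(s)-v|\le\frac C{|t|}\qquad
\text{for all }s\le\max\{t_1^+,t_2^+\}\,.
\end{equation}

\medskip
\emph{2) Accelerations.} Let again $T<t\le\tau$. By \eqref{vel}, the arguments
of $G$ in \eqref{force} differ from $(u,v,v,v,v)$ by $O(1/|t|)$, and $G$ is
Lipschitz on $[-V,V]^5$. With \eqref{dist} and \eqref{match} we get
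\begin{equation}\label{acc}
\ddot a(t)=\frac{G(u,v,v,v,v)+O(1/|t|)}{R(t)^2}
=\ddot x(t)+O\Big(\frac{\ln|t|}{|t|^3}\Big)\,.
\end{equation}
In the same way, $\ddot b(t)=\ddot y(t)+O(\ln|t|/|t|^3)$ for $T^+<t\le\tau$.
For $t<T$ and $t<T^+$, respectively, these relations hold with no error term.

\medskip
\emph{3) Positions.} The functions $a-x$ and $b-y$ are $C^1$ and piecewise
$C^2$, and they vanish for $t\le T$. Two integrations therefore give, for
$t\le\tau$,
\[
E(t)\le C\int_{-\infty}^t\int_{-\infty}^s\frac{\ln|\rho|}{|\rho|^3}\,
\dd\rho\,\dd s=C\,\frac{2\ln|t|+3}{4|t|}\le C_1\frac{\ln|t|}{|t|}\,,
\]
where $C_1$ does not depend on $t_0$, on $T$ or on the solution. Now choose
$t_0$ so negative that also $C_1\ln|t|/|t|<1$ for all $t\le t_0$. Then
$E(\tau)<1$, and the continuity of $E$ forces $\tau=t_0$. This proves the first
estimate of the lemma. The second follows from \eqref{acc} and its counterpart
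for $b$.\qed

\end{document}
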